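\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\ot}{\otimes}
\newcommand{\Qb}{\overline Q}
\newcommand{\module}{\text{\rm -mod}}
\newcommand{\perf}{\text{\rm -perf}}
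\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Loop spaces and connections over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Zvi and Nadler identified $S^1$-equivariant sheaves on the loop space of a smooth scheme $X$ in characteristic zero with modules over the Rees algebra of $\cD_X$. We determine what becomes of their theorem over a general commutative ring, using crystalline differential operators. It always holds up to a Zariski twist, and it holds exactly when $X$ is affine. It holds for all $X$ of dimension at most $n$ if and only if $n!$ is invertible. For a $p$-fold in characteristic $p$, it holds if and only if the tangent bundle has an endomorphism of trace one. For $\PP^p$ the failure survives periodic localization: the resulting category is not the periodization of $\cD$-modules, or of any other category.
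\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rotation of loops is a geometric source for the de Rham differential. Ben-Zvi and Nadler \cite{BN} promoted this principle from functions to sheaves: in characteristic zero, equivariant sheaves on the derived loop space of a smooth scheme are sheaves with flat connection. Their argument replaces the circle by $B\mathbb G_a$, which is possible only over $\mathbf Q$. Both sides of their theorem make sense over any ring. Here we compare them in that generality and find the optimal range of characteristics.

The rest of the Introduction states the results. Section~\ref{prelim} collects material on circle actions and Hochschild cochains. Section~\ref{loops} proves formality theorems for functions on the loop space. Section~\ref{koszul} translates them into statements about differential operators. Section~\ref{monodromy} calculates the monodromy of loop rotation and deduces that the results are sharp.

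\subsection{Equivariant sheaves and $\cD$-modules}

Let $k$ be a commutative ring. Throughout, $X$ is a smooth, quasi-compact, separated $k$-scheme of pure relative dimension $n\geq1$. We write $\cL X=\Map(S^1,X)$ for its loop space, $\iota:X\to\cL X$ for the constant loops, and $q:\cL X\to X$ for evaluation at the base point. Let
$$\Coh(\cL X)^{S^1}\subset\QC(\cL X)^{S^1}$$
consist of the objects which locally lie in the thick subcategory generated by $\iota_*\cO_X$. If $k$ is regular noetherian, for instance a field or $\Z$, these are all the equivariant complexes with bounded coherent cohomology. Both categories are linear over $k[u]=H^*(BS^1,k)$, in a way made precise in Section~\ref{mixed}. The subscript $per$ denotes base change to $k[u,u^{-1}]$. Small categories are always idempotent completed.

Let $\Omega_X^{-\bullet}[d]$ be the algebra of differential forms, placed in nonpositive degrees, with the de Rham differential adjoined in degree $-1$. Let $\cD_X$ be the sheaf of crystalline differential operators, that is, the enveloping algebra of the tangent Lie algebroid $T_X$ (see \cite{BMR}). Its Rees algebra $\cR_X=\bigoplus_i u^i\cD_X^{\leq i}$ is a dg algebra with zero differential and $|u|=2$. We consider three assertions, each meaning that a $k[u]$-linear equivalence exists:
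\begin{align}
\QC(\cL X)^{S^1}&\simeq\Omega_X^{-\bullet}[d]\module,\label{dR}\\
\Coh(\cL X)^{S^1}&\simeq\cR_X\perf,\label{R}\\
\Coh(\cL X)^{S^1}_{per}&\simeq\cD_X\perf\ot_kk[u,u^{-1}].\label{D}
\end{align}

In characteristic zero they are due to Ben-Zvi and Nadler \cite[Theorem 1.5, Corollaries 1.14 and 1.15]{BN}; the underlying formality theorem was also proved by To\"en and Vezzosi \cite{TV}. Still in characteristic zero, Preygel \cite{P2} treated singular schemes and Chen \cite{Chen} treated ind-coherent sheaves on formal loop spaces of smooth stacks. For recent work on equivariant sheaves on full loop spaces of stacks, see \cite{BK,ES}.

Over a general ring, the comparisons known to us concern functions. Cyclic homology has a filtration whose graded pieces are given by de Rham cohomology \cite{BMS,An}, and this filtration is explained by the filtered circle of Moulinos--Robalo--To\"en \cite{MRT} and Raksit \cite{Ra}. There are splitting and degeneration results in small dimension \cite{Ye,AV,Ma}. Antieau, Bhatt and Mathew \cite{ABM} found $2p$-folds in characteristic $p$ whose Hochschild--Kostant--Rosenberg (HKR) spectral sequence does not degenerate; see also \cite{Mu}. For those varieties no equivalence \eqref{dR} can take $\cO_{\cL X}$ to the de Rham complex.

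\subsection{The local theorem}

Our first result needs no hypothesis on $k$ or $n$.

\begin{thm}\label{local}
(1) If $X$ is affine, then \eqref{dR}, \eqref{R} and \eqref{D} hold.

(2) For any $X$, there is a canonical sheaf of dg $k[u]$-algebras $\cE_X$ with
$$\Coh(\cL X)^{S^1}\simeq\cE_X\perf,\qquad H^*(\cE_X)\cong\cR_X.$$
Its restriction to every affine open $U$ is quasi-isomorphic to $\cR_U$.
\end{thm}

\subsection{The global theorem}

The local equivalences need not glue. The first obstruction is an elementary invariant of the tangent bundle.

\begin{thm}\label{global}
(1) If \eqref{dR} or \eqref{R} holds, then $T_X$ has an endomorphism of trace~$1$.

(2) If $(n-1)!$ is invertible in $k$ and $T_X$ has an endomorphism of trace~$1$, then \eqref{dR}, \eqref{R} and \eqref{D} hold.
\end{thm}

In part (1), the equivalence is not assumed to be local on $X$ or to preserve any particular object.

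If $n$ is invertible, then $\mathrm{id}/n$ has trace one. Over a field of characteristic $p$, every endomorphism of $T_{\PP^p}$ is a scalar, and so has trace zero. Passing to residue fields of $k$ gives the optimal range.

\begin{corollary}
Assertion \eqref{dR} holds for all $X$ of dimension at most $n$ over $k$ if and only if $n!$ is invertible in $k$. The same is true of \eqref{R}.
\end{corollary}

In this range the equivalences \eqref{dR} can be chosen compatibly with pullback along all morphisms, by Theorem~\ref{small}.

On a connected smooth proper variety over an algebraically closed field, every endomorphism of an indecomposable bundle is a scalar plus a nilpotent. On the other hand, the trace of a projector is its rank. This settles the first dimension outside the range.

\begin{corollary}
Let $X$ be connected and proper of dimension $p$ over an algebraically closed field of characteristic $p$. Then each of \eqref{dR} and \eqref{R} holds if and only if $T_X$ is decomposable.
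\end{corollary}

For example, Theorem~\ref{global} shows that over $\Z$ the two assertions hold for all curves and for $\PP^1\times\PP^1$, and fail for $\PP^2$.

\subsection{Periodic localization}

Inverting $u$ does not enlarge the range.

\begin{thm}\label{periodic}
Let $k$ be a field of characteristic $p$. There is no small stable $k$-linear $\infty$-category $\cC$ admitting a $k$-linear equivalence
$$\Coh(\cL\PP^p)^{S^1}_{per}\simeq\cC\ot_kk[t,t^{-1}],\qquad |t|=2.$$
Consequently, \eqref{D} holds for all $X$ of dimension at most $n$ over $k$ if and only if $n<p$.
\end{thm}

\begin{remark}
Our equivalences depend on choices, and we make no claim about tensor structures. We consider only smooth schemes. For an individual non-affine $X$ with $(n-1)!$ not invertible, we prove the twisted description and the necessary condition above, but not a complete criterion.
\end{remark}

\section{Preliminaries}\label{prelim}

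\subsection{Conventions}

Degrees are cohomological, and dg algebras are associative. We pass freely between diagrams of algebras in the $\infty$-category of complexes and strict diagrams of dg algebras \cite{HA}.

For a smooth commutative $k$-algebra $A$, we write $\Omega_A=\bigoplus_i\Omega^i_A[i]$ and give $\Omega^i_A$ \emph{weight} $i$. The algebra of functions on $\cL\Spec A$ is $HH(A)=A\ot S^1$. The HKR isomorphism identifies its cohomology with $\Omega_A$, and the fundamental class of the circle acts by $d$ \cite{Lo}. If $A\to A'$ is \'etale, then $HH(A')=A'\ot_AHH(A)$ \cite{WG}. In particular, our categories of sheaves on $\cL X$ are limits over the affine opens of $X$.

Call a weight-graded complex \emph{pure} if its part of weight $i$ is a flat module in degree $-i$. Pure complexes form an ordinary category, closed under tensor product. So an algebra or bialgebra structure on a pure complex is determined by the structure on its cohomology.

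\subsection{Circle actions and mixed complexes}\label{mixed}

We use an observation which goes back to Preygel \cite{P1}. An $S^1$-action on a presentable $k$-linear category $\cC$ is a $k[z,z^{-1}]$-linear structure. The automorphism $z$ of the identity functor is the \emph{monodromy}. Setting $y=z-1$, we have
$$\cC^{S^1}=\Fun_{k[y]}(\Mod_k,\cC).$$
In particular, $\Mod_k^{S^1}=\End_{k[y]}(\Mod_k)$ is the monoidal category of modules over the bialgebra $k\ot^{\mathbf L}_{k[y]}k$. If $y$ is given weight $1$, this bialgebra is pure. Hence it is the exterior algebra on a primitive element $\delta$ of degree $-1$, and $\Mod_k^{S^1}$ is monoidally equivalent to mixed complexes. We do not use the symmetry of the tensor product.

The usual Koszul duality functor $(M,\partial,\delta)\mapsto(M[[u]],\partial+u\delta)$ is a monoidal equivalence from mixed complexes to derived $u$-complete dg $k[u]$-modules. It turns the forgetful functor into derived reduction modulo $u$. This defines the $k[u]$-linear structure on $\cC^{S^1}$. A $k[u]$-module with cohomology bounded below is complete, and quasi-isomorphisms of complete modules are detected modulo $u$.

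By construction, $\Mod_k$ has commuting $k[u]$- and $k[y]$-linear structures, compatible with the grading in which $u$ and $y$ have weights $-1$ and $1$. Thus $\cK\ot_{k[u]}k$ is $k[y]$-linear, functorially in the $k[u]$-linear category $\cK$. The evaluation functor $\cC^{S^1}\ot_{k[u]}k\to\cC$ is $k[y]$-linear.

Let $\cN(A)$ be the complete $k[u]$-algebra corresponding to $HH(A)$, and let
$$\cS(A)=(\Omega_A[u],ud).$$
For $X=\Spec A$, the two sides of \eqref{dR} are the categories of complete modules over $\cN(A)$ and $\cS(A)$.

\begin{defn}
A diagram $A$ of smooth $k$-algebras is \emph{cyclically formal} if there is an equivalence $\cN(A)\simeq\cS(A)$ of diagrams of $k[u]$-algebras whose reduction modulo $u$ induces the HKR isomorphism. We call $X$ cyclically formal if its diagram of affine opens is.
\end{defn}

Taking the limit over affine opens, we see that cyclic formality of $X$ implies \eqref{dR}.

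\subsection{Hochschild cochains}

A diagram $Q$ of dg algebras, indexed by a small category, is \emph{cellular} if it is built by successively adjoining free generators, each at one object, which bound cycles already constructed. Algebra maps out of $Q$ and natural derivations of $Q$, not necessarily closed, may be prescribed freely on generators. The complex $\Der(Q,N)$ of natural derivations preserves quasi-isomorphisms in the diagram of bimodules $N$. Writing $C^+$ for Hochschild cochains of positive arity, the inclusion of derivations gives the standard quasi-isomorphism
\begin{equation}\label{end}
\Der(Q,N)[-1]\simeq\holim_{a\to b}C^+(Q_a,N_b),
\end{equation}
where the limit is over the twisted arrow category. Indeed, $\Der(Q_a,N_b)[-1]\simeq C^+(Q_a,N_b)$ because $Q_a$ is cellular. The end defining $\Der(Q,N)$ is a homotopy end because the bimodule of noncommutative $1$-forms of $Q$ is cellular.

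\begin{lemma}\label{etale}
Let $A\to A'$ be an \'etale map of smooth algebras, and let $R\to R'$ be $HH(A)\to HH(A')$ or $\Omega_A\to\Omega_{A'}$. For an $R'$-module $N$, viewed as a symmetric bimodule, restriction $HH^*(R',N)\to HH^*(R,N)$ is an isomorphism.
\end{lemma}

\begin{proof}
The target is $\Ext_{R'\ot R'}(R'\ot_RR',N)$. We have $R'\ot_RR'=R'\times R''$, and some element of $A'\ot A'$ acts as $1$ on $R'$, hence on $N$, and as $0$ on $R''$. So $R''$ contributes nothing.
\end{proof}

For any map $A\to A'$ of smooth algebras, let $\cH^w_i(A,A')$ be the part of weight $i$ of $\Ext^w_{\Omega_A\ot\Omega_A}(\Omega_A,\Omega_{A'})$. It contributes to Hochschild cohomology in degree $w-i$. Cochains of arity zero split off, so the groups with $w\geq1$ make up the cohomology of $C^+$.

These groups commute with localization. Suppose $A$ has \'etale coordinates $x_1,\dots,x_n$. Lemma~\ref{etale} and the tensor product of the standard bimodule resolutions of $k[x]$ and $\Lambda[dx]$ give an isomorphism of algebras
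\begin{equation}\label{poly}
\cH(A,A')=\Omega_{A'}\ot\Lambda[\theta_1,\dots,\theta_n]\ot k[\xi_1,\dots,\xi_n].
\end{equation}
Here $\theta_l\in\cH^1_0$ and $\xi_l\in\cH^1_{-1}$ are the derivations $\partial/\partial x_l$ and $\partial/\partial(dx_l)$. We set $\pi_l=dx_l\,\theta_l$, and write $\pi_I$ for the ordered cup product of the $\pi_l$ with $l\in I$. The sum $\pi=\sum_l\pi_l$ is the derivation $d$.

Let $\cM^w(A,A')$ be the module of maps $\Omega_A^{\ot w}\to\Omega_{A'}$ which are graded derivations in each variable. These are Hochschild cocycles. In coordinates, $\cM^w$ is free over $\Omega_{A'}$ on the words of length $w$ in the $\theta_l$ and $\xi_l$, and $\cM^w\to\cH^w$ sends a word to its product. Hence if $w!$ is invertible, the graded alternating elements of $\cM^w$ map isomorphically to $\cH^w$.

The commutator with $d$ is a square zero operator $L$ on $\cM^w$ of weight $1$. The next lemma is a form of the Fr\"olicher--Nijenhuis decomposition of derivations.

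\begin{lemma}\label{contract}
For $w\geq1$ there is an operator $\kappa$ on $\cM^w(A,A')$ of weight $-1$, natural in $A$ and $A'$, with $L\kappa+\kappa L=1$. Every element of its image vanishes when the first argument lies in $A$.
\end{lemma}

\begin{proof}
View $\tau\in\cM^w$ as a derivation $\Omega_A\to\cM^{w-1}$. By the universal property of $\Omega^1_A$, there is a unique derivation $\kappa\tau$ with $\kappa\tau(a)=0$ and $\kappa\tau(da)=(-1)^{|\tau|}\tau(a)$ for $a\in A$. Put $\gamma=L\kappa+\kappa L-1$. The formulas show that $\gamma\tau$ vanishes on $A$ for every $\tau$. So does $L\gamma\tau=\gamma L\tau$, and therefore $\gamma\tau$ vanishes on $dA$. Hence $\gamma=0$.
\end{proof}

\section{Loops in smooth schemes}\label{loops}

We first give a criterion for passing from formality of $HH(A)$ to cyclic formality. We then verify it in small dimension and for affine schemes.

\subsection{Rigidity of loop rotation}

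Let $A$ be a diagram of smooth algebras of relative dimension at most $n$. Choose a weight-graded cellular resolution $(Q,D_0)\to\Omega_A$ whose generators have weights $i\geq0$ and degrees at most $-i$. The usual process of killing cycles produces one. Its part $Q_0$ of weight zero is a cellular resolution of $A$.

The ideal of elements of weight greater than $n$ is acyclic; let $\Qb$ be the quotient. Derivations and endomorphisms of $\Qb$ which do not decrease weight may still be prescribed freely on generators. Formula \eqref{end} applies to $\Qb$ in nonnegative weights, with coefficients in $\Qb$ or $\Omega_A$, since all cochains in question factor through $\Qb$.

\begin{prop}\label{criterion}
The diagram $A$ is cyclically formal if the following conditions hold.
\begin{enumerate}
\item[(a)] There is an equivalence $HH(A)\simeq\Omega_A$ of diagrams of dg $k$-algebras inducing the HKR isomorphism.
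\item[(b)] There are $k$-submodules $\cP^w_i\subset\cM^w_i(A_a,A_b)$ for $w\geq1$, natural in the arrow $a\to b$, with $L\cP^w_i\subset\cP^w_{i+1}$. The map $\cP^w_i\to\cH^w_i$ is injective, and is bijective for $w\leq i$.
\item[(c)] Let $f$ be a closed derivation of $\Qb$ of degree $0$ and weight $j>0$ which vanishes on $Q_0$. Then $\Qb$ has a dg automorphism $1+f+(\text{terms of weight}>j)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use filtered models in the manner of Halperin and Stasheff \cite{HS}. The \emph{level} of $u^cx$, where $x$ is an element or operator of weight $i$, is $i-c$.

\emph{Step 1: transfer.} Represent $\cN(A)$ by a diagram $\cN$ of $u$-torsion-free, $u$-adically complete dg algebras. By (a) there is a quasi-isomorphism $Q\to\cN/u$. We lift it to a map of dg algebras
$$\varphi:(Q[[u]],D)\to\cN,\qquad D=D_0+uD_1+u^2D_2+\cdots.$$
Suppose that $D^2$ and $\varphi D-D_\cN\varphi$ vanish modulo $u^c$. Their coefficients of $u^c$ form a cocycle in the cone of $\Der(Q,Q)\to\Der(Q,\cN/u)$. The cone is acyclic, so we can remove both errors by changing $D$ and $\varphi$ on generators by multiples of $u^c$. The limit is a quasi-isomorphism by completeness.

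The same construction, done homogeneously, gives a quasi-isomorphism $(Q[[u]],D')\to\cS(A)$ of level zero, with $D'_0=D_0$ and $D'_c$ of weight $c$. The derivations $D_c$ and $D'_c$ have degree $1-2c$. Both $D_1$ and $D'_1$ induce $d$ on $\Omega_A$.

\emph{Step 2: normalization.} We arrange by induction on $c\geq1$ that $D_c-D'_c$ has only components of weight greater than $c$. The equations $D^2=D'^2=0$ and the inductive hypothesis show this for $[D_0,D_c-D'_c]$. So the part $e$ of $D_c-D'_c$ of weight at most $c$ is closed.

By our choice of generators, a nonzero derivation $Q\to\Omega_A$ of weight at most $c$ has degree at least $-c$. For $c\geq2$, it follows that $e$ has zero image in $\Der(Q,\Omega_A)$. For $c=1$, the image can be nonzero only on generators whose degree is minus their weight. These are cycles, and $e$ is zero on cohomology, so the image again vanishes. Thus $e=[D_0,g]$ for some $g$. Conjugating $D$ by the automorphism given on generators by $1+u^cg$ removes $e$ and leaves $D$ unchanged modulo $u^c$. These conjugations converge.

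Now $D$ and $D'$ do not decrease weight, so we may replace $Q$ by $\Qb$. The difference $D-D'$ is divisible by $u$ and has positive level.

\emph{Step 3: exactness.} For $j\geq1$ consider the complex
$$\fg_j=\bigoplus_{c\geq0}u^c\Der(\Qb,\Qb)_{j+c}$$
with differential $[D',-]$. The sum is finite. We claim that every cocycle $e$ of degree $1$ in the subcomplex $u\fg_{j+1}$ is of the form $[D',f]$, where $f=f_0+uf_1+\cdots\in\fg_j$ and $f_0$ vanishes on $Q_0$.

For an arrow $a\to b$, let $C_j(a,b)$ be the complex of $k[u]$-linear Hochschild cochains of positive arity and level $j$ on $(\Qb_a[u],D')$, with values in $\cS(A_b)$. Filtering by powers of $u$ and applying \eqref{end}, we get a filtered quasi-isomorphism
$$\fg_j[-1]\to\holim_{a\to b}C_j(a,b).$$
Precomposition with $\Qb_a[u]\to\cS(A_a)$ gives natural chain maps
$$\bigoplus_cu^c\cP_{j+c}\subset\bigoplus_cu^c\cM_{j+c}\to C_j(a,b).$$
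The first two complexes include all positive arities, and their differential is $uL$, with the usual signs for shifts.

Restrict to $c\geq1$. By (b), the cone of the composite then has cohomology in degrees $2c+w-i\geq3$. Homotopy limits preserve this bound, and $e$ has Hochschild degree $2$. So the class of $e$ comes from a cocycle $e'=ue'_1+u^2e'_2+\cdots$ in $\holim\bigoplus_{c\geq1}u^c\cM_{j+c}$. By Lemma~\ref{contract}, $e'$ is the coboundary of $u^{-1}\kappa e'$ once we allow $c=0$. Therefore the class of $e$ is the image of the class of $\kappa e'_1$ under the connecting map of
$$0\to u\fg_{j+1}\to\fg_j\to\Der(\Qb,\Qb)_j\to0.$$

Represent the class of $\kappa e'_1$ by a closed derivation $f_0$. The restriction of $\kappa e'_1$ to $Q_0$ is zero, so that of $f_0$ is exact. Derivations on $Q_0$ extend to $\Qb$, so we may subtract a coboundary and assume $f_0|_{Q_0}=0$. Now $e-[D',f_0]$ is exact in $u\fg_{j+1}$, which proves the claim.

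\emph{Step 4: conjugation.} Suppose that $D-D'$ is divisible by $u$ and has level at least $j\geq1$. Its component $e$ of level $j$ is a cocycle in $u\fg_{j+1}$. Write $e=[D',f]$ as in Step 3. By (c), choose a dg automorphism $g_0=1+f_0+\cdots$ of $\Qb$. Let $g$ be the automorphism of $\Qb[[u]]$ given on generators by $g_0+uf_1+u^2f_2+\cdots$. Then $gDg^{-1}$ still reduces to $D_0$ modulo $u$, and
$$gDg^{-1}\equiv D'+e-[D',f]=D'$$
modulo terms of level greater than $j$. After finitely many steps, $D=D'$. All our automorphisms induce the identity on $\Omega_A$, so this proves cyclic formality.
\end{proof}

\subsection{Small dimension}

\begin{thm}\label{small}
(1) If $n!$ is invertible in $k$, then the diagram of all smooth $k$-algebras of relative dimension at most $n$, with all homomorphisms, is cyclically formal.

(2) If $(n-1)!$ is invertible and $\Omega^1_X$ has an endomorphism $\phi$ of trace $1$, then $X$ is cyclically formal.
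\end{thm}

\begin{proof}
In (2) we may assume that $n$ is not invertible, so that $n=p$ is prime. We check the conditions of Proposition~\ref{criterion} in both cases.

(a) The formula $a_0\ot\cdots\ot a_m\mapsto a_0\,da_1\ot\cdots\ot da_m$ defines a map of dg algebras from the Hochschild complex to $\bigoplus_m(\Omega^1_A[1])^{\ot_A m}$. Both sides carry the shuffle product $*$, and the target has zero differential. So it suffices to give natural $A$-linear maps $\rho_m:(\Omega^1)^{\ot m}\to\Omega^m$, equal to the identity for $m\leq1$, which take $*$ to $\wedge$. We set $\rho_m=0$ for $m>n$. For $m\leq n$ with $m!$ invertible, we take the wedge product divided by $m!$. It remains to define $\rho_p$ in case (2).

To a word $w_1\cdots w_p$ in two letters $\mathsf a,\mathsf b$, assign the map
$$\alpha_1\ot\cdots\ot\alpha_p\mapsto w_1(\alpha_1)\wedge\cdots\wedge w_p(\alpha_p),$$
where $\mathsf a$ acts as the identity and $\mathsf b$ as $\phi$. Extend this linearly to noncommutative polynomials of degree $p$. The value on a shuffle product is calculated by the coproduct for which $\mathsf a$ and $\mathsf b$ are primitive. Put
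$$t_m=\sum_{r=0}^{m-1}\mathsf a^r\mathsf b\,\mathsf a^{m-1-r},\qquad s=\frac{t_p-\ad(\mathsf a)^{p-1}\mathsf b}{p!}.$$
The numerator is divisible by $p$, because $\binom{p-1}{r}\equiv(-1)^r$ modulo $p$. (This is the congruence behind Jacobson's formula for $p$th powers.) So $s$ is defined over $\Z[1/(p-1)!]$, and we let $\rho_p$ be the associated map.

The element $\ad(\mathsf a)^{p-1}\mathsf b$ is primitive, and $t_m$ is the part of $(\mathsf a+\mathsf b)^m$ linear in $\mathsf b$. So for $i+j=p$ with $i,j>0$, the $(i,j)$ component of the coproduct of $s$ is
$$\frac1{i!\,j!}\,(t_i\ot\mathsf a^j+\mathsf a^i\ot t_j).$$
This applies $\phi$ once in each of the $p$ positions and sums the results. On top forms that operation is multiplication by $\tr\phi=1$. Hence $\rho_p(\alpha*\beta)=\rho_i(\alpha)\wedge\rho_j(\beta)$.

(b) For $w<n$, let $\cP^w$ be the graded alternating multiderivations. We have
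$$\cM^n_n=\Hom_{A_a}((\Omega^1_{A_a})^{\ot n},\Omega^n_{A_b}),\qquad\cH^n_n=\Hom_{A_a}(\Omega^n_{A_a},\Omega^n_{A_b}).$$
Up to sign, the map between them is precomposition with antisymmetrization. Antisymmetrization is an $n$-fold shuffle product, so $\rho_n$ is a retraction of it. Let $\cP^n_n$ be the image of precomposition with $\rho_n$, and let all remaining $\cP^w_i$ be zero. Condition (b) follows, since $\cM$ and $\cH$ vanish in weights greater than $n$.

(c) The derivation $f$ raises weight and kills weight zero, so $f^n=0$ on $\Qb$. We also have $f^i(x)f^j(x')=0$ whenever $i,j\geq1$ and $i+j\geq n$. Thus $\sum_{m<n}f^m/m!$ is multiplicative, and is the required automorphism.
\end{proof}

\subsection{Affine schemes}

Now $k$ and $n$ are arbitrary.

\begin{lemma}\label{polynomial}
The algebra $A=k[x_1,\dots,x_n]$ is cyclically formal.
\end{lemma}

\begin{proof}
We run the proof of Proposition~\ref{criterion} in $\Z^n$-graded complexes, where $x_l$ and $dx_l$ have the $l$th basis vector as multidegree. Only cochains of multidegree zero then occur. This suffices: the direct sum of the graded pieces of $\cN(A)$ is bounded below, hence complete, and so equals $\cN(A)$.

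For (a), map $\Omega_A$ to the normalized Hochschild complex, which is strictly graded commutative, by $dx_l\mapsto1\ot x_l$.

For (b), a monomial $x^adx_J\theta_I\xi^b$ of multidegree zero in \eqref{poly} satisfies $|a|+|J|=|I|+|b|$. Its degree is therefore $w-i=|a|+|b|$. So the monomials with $1\leq w\leq i$ are exactly the $\pm\pi_I$ with $I$ nonempty. The $\pi_I$ are multiderivations killed by $L$, and we let $\cP$ be their span.

For (c), choose $Q$ to be graded also by the multidegree in the $dx_l$ alone. By composing automorphisms, we may assume that $f$ is homogeneous of multidegree $\beta$ for this grading. Its weight is positive, so some $\beta_l\geq1$. By \eqref{poly}, there is no cohomology in multidegree $m\beta$ for $m\geq2$. Let $g$ be given on generators by $1+f$. The lowest term of $D_0g-gD_0$ is a closed derivation of multidegree $m\beta$ with $m\geq2$. It is exact, so we can remove it by correcting $g$ on generators in that multidegree. The process stops because the weights of $\Qb$ are bounded.
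\end{proof}

Given a map $A\to A''$ of diagrams of smooth algebras, call a map of $k[u]$-algebras $\cN(A)\to\cS(A'')$ \emph{admissible} if its reduction modulo $u$ induces pullback of forms on cohomology.

\begin{lemma}\label{extend}
Let $A\to A'\to A''$ be maps of diagrams of smooth algebras, with $A\to A'$ \'etale. Every admissible map $\cN(A)\to\cS(A'')$ extends to an admissible map $\cN(A')\to\cS(A'')$.
\end{lemma}

\begin{proof}
Filter $\cS(A'')$ by the dg ideals $\bigoplus_{i+c\geq m}u^c\Omega^i_{A''}$. This presents it as the limit of a tower of square zero extensions starting from $A''$. The kernels are graded $A''$-modules $N$, with symmetric bimodule structure and killed by $u$. At the bottom of the tower we use the given map $A'\to A''$.

The obstruction at each later stage lies in the cohomology of the fiber of restriction from derived derivations $\cN(A')\to N$ to derived derivations $\cN(A)\to N$. Since $u$ kills $N$, these are $k$-linear derivations of $HH(A')$ and $HH(A)$. The fiber is acyclic by \eqref{end} and Lemma~\ref{etale}. The resulting extension is admissible because $\Omega_{A'}$ is generated by $A'$ and $\Omega_A$.
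\end{proof}

\begin{thm}\label{affine}
Every smooth affine $k$-scheme $X=\Spec A$ is cyclically formal.
\end{thm}

\begin{proof}
We recall why $A$ is a retract of an algebra $A'$ which is \'etale over a polynomial ring. Write $A=P/J$ with $P=k[x_1,\dots,x_m]$. A splitting of the conormal sequence gives a derivation $\tau:P\to J/J^2$. The map $P\to\Sym_A(J/J^2)$ with $x_l\mapsto x_l+\tau(x_l)$ is \'etale along the zero section. We obtain $A'$ by inverting a suitable function equal to $1$ on that section.

Lemma~\ref{polynomial} gives an admissible map $\cN(P)\simeq\cS(P)\to\cS(A)$. Extend it to $\cN(A')$ by Lemma~\ref{extend}, and precompose with $\cN(A)\to\cN(A')$. We get an admissible map $\cN(A)\to\cS(A)$. Now apply Lemma~\ref{extend} to the \'etale map from the constant diagram $A$ to the diagram $\cO_X$ of affine opens. This gives an admissible map $\cN(\cO_X)\to\cS(\cO_X)$. It is an equivalence modulo $u$, hence an equivalence.
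\end{proof}

\section{Koszul dual description}\label{koszul}

The duality between de Rham modules and $\cD$-modules is due to Kapranov \cite{Kap}, and was applied to loop spaces in \cite[Section 5]{BN}. We check the form we need over any ring. Put $\omega=\Omega^n_X$, and define on affine opens
$$\cE_X=\End(\iota_*\omega[n])^{op},\qquad F=\Hom(\iota_*\omega[n],-),$$
using derived morphisms of equivariant sheaves. The object $\iota_*\omega[n]$ is a local generator, so Morita theory and passage to the limit give an equivalence
\begin{equation}\label{morita}
F:\Coh(\cL X)^{S^1}\simeq\cE_X\perf.
\end{equation}

\begin{prop}\label{duality}
If $X$ is cyclically formal, then $\cE_X\simeq\cR_X$, and $F(\cO_{\cL X})$ corresponds to the standard module $\cO_X[u]$. Moreover \eqref{R} and \eqref{D} hold.
\end{prop}

\begin{proof}
On an affine open $\Spec A$, let $K=(\Omega_A\ot_A\cR,u\nabla)$ be the de Rham complex of the left module $\cR$. It is an $\cS(A)$-$\cR$-bimodule, compatible with restriction. It is bounded below, hence complete. Modulo $u$ it is the Koszul complex $\Omega_A\ot\Sym(T[-2])$, whose only cohomology is $\omega[n]$. An equivariant sheaf with cohomology in a single degree is determined by that $A$-module. So $K$ corresponds to $\iota_*\omega[n]$.

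The right action gives a map $\cR\to\End_{\cS(A)}(K)^{op}$ of complete algebras. Modulo $u$ it is the classical Koszul duality isomorphism for the exterior algebra of a projective module. Hence it is an equivalence, and $K\ot^{\mathbf L}_\cR-$ is inverse to $F$. The module $A[u]$ is perfect by the Spencer resolution, and $K\ot^{\mathbf L}_\cR A[u]=\cS(A)$. This proves the first two assertions and \eqref{R}.

If $V$ generates $\Perf(X)$, then $\cR_X\ot V$ and $\cD_X\ot V$ are compact generators of the respective categories of quasicoherent modules. Now \eqref{D} follows from $\End(\cR_X\ot V)[u^{-1}]\simeq\End(\cD_X\ot V)[u,u^{-1}]$.
\end{proof}

Together with Theorems~\ref{small} and~\ref{affine}, this proves Theorem~\ref{local}(1) and Theorem~\ref{global}(2).

\begin{proof}[Proof of Theorem~\ref{local}(2)]
We have \eqref{morita}, and an equivalence $\cE_U\simeq\cR_U$ on each affine open. It remains to see that the induced isomorphisms on cohomology agree on overlaps. Each identifies $H^*F(\cO_{\cL X})$ with the standard module $\cO_X[u]$. This identification is canonical, because $1$ corresponds to the inclusion $\iota_*\omega[n]\to\cO_{\cL X}$ of the lowest cohomology sheaf. The parts of $\cR_X$ of degrees $0$ and $2$ act faithfully on $\cO_X[u]$, and they generate $\cR_X$. So the isomorphisms agree.
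\end{proof}

\section{The monodromy of loop rotation}\label{monodromy}

The right hand sides of \eqref{dR}, \eqref{R} and \eqref{D} have a grading which rescales $u$. We show that the left hand sides may fail to have one, even to first order. The use of a first order rescaling to detect non-formality follows Kaledin \cite{Kal}.

\subsection{The trace obstruction}

Let $\Spec A\subset X$ be open. Since $\Omega^1_A$ is projective, there is a map of derived commutative $A$-algebras $\mathbf L\Sym_A(\Omega^1_A[1])\to HH(A)$, unique up to homotopy, which induces the HKR isomorphism in degree $-1$. It is an equivalence, and its source is pure with cohomology $\Omega_A$. By uniqueness, the resulting equivalences $\Omega_A\simeq HH(A)$ commute up to homotopy with \'etale maps and tensor products. They therefore identify the sheaf of Gerstenhaber algebras $\Spec A\mapsto HH^*(HH(A))$ with the sheaf $\cH:\Spec A\mapsto\cH(A,A)$. The monodromy $z$ defines a global section of $\cH$.

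\begin{lemma}\label{exp}
For a suitable orientation of the circle, we have in \'etale coordinates
$$z=\prod_l(1+\pi_l)=\sum_m\pi^{[m]},\qquad\text{where }\ \pi^{[m]}=\sum_{|I|=m}\pi_I.$$
In particular, each $\pi^{[m]}$ is a global section of $\cH^m_m$.
\end{lemma}

\begin{proof}
For $A=k[x]$, the part of $\cH$ of degree zero is $A\oplus A\pi$. The first component of $z$ is its action on the free module. This is $1$, since the free module is equivariant. The second component is the derivation by which the circle acts on cohomology, which is $d$. For a polynomial ring the circle acts diagonally on a tensor product, so the monodromies multiply. The general case follows from naturality of $z$ and Lemma~\ref{etale}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}(1)]
Let $\cK$ be the left hand side of \eqref{dR} or \eqref{R}, and suppose that it is equivalent to the right hand side. By Section~\ref{mixed}, the category $\cK\ot_{k[u]}k$ then has a grading in which $y$ has weight $1$. Over $k[\epsilon]/(\epsilon^2)$, the grading gives an autoequivalence which deforms the identity and takes $y$ to $(1+\epsilon)y$. So there is a class $v\in HH^1(\cK\ot_{k[u]}k)$ with $[v,y]=y$.

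In the case of \eqref{dR}, we have $\cK\ot_{k[u]}k=\QC(\cL X)$. In the case of \eqref{R}, it is a full subcategory of $\QC(\cL X)$, since equivariant morphisms reduce modulo $u$ to ordinary ones. This subcategory contains $\iota_*\Perf(X)$, and hence contains $\Perf(\cL X)$, because $\cO_{\cL X}$ has a finite Postnikov filtration. Restriction to full subcategories and to open subschemes respects the Gerstenhaber structure. In both cases we obtain a global section $v$ of $\cH$, of degree $1$, with
$$[v,z]=z-1.$$

The operator $[v,-]$ is a derivation. Since $dx_l^2=\theta_l^2=0$, we have $\pi_l^2=0$ and $\pi_l[v,\pi_l]=0$. Lemma~\ref{exp} therefore gives $[v,z]=z[v,\pi]$, and so
$$[v,\pi]=1-z^{-1}=1-\prod_l(1-\pi_l).$$
The component $v_{n-1}\in\Gamma(X,\cH^n_{n-1})$ thus satisfies $[v_{n-1},\pi]=\pm\pi^{[n]}$. (The opposite orientation changes only signs.)

By \eqref{poly}, multiplication by $\pi^{[n-1]}$ takes the basis $\{\theta_l,\ dx_a\xi_b\}$ of $\cH^1_0$ to the monomial basis of $\cH^n_{n-1}$, up to signs. So $v_{n-1}=\vartheta\,\pi^{[n-1]}$ for a global section $\vartheta$ of $\cH^1_0$. Since $[\pi_l,\pi]=0$, we get
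$$\tau\,\pi^{[n-1]}=\pm\pi^{[n]},\qquad\tau=[\vartheta,\pi]\in\Gamma(X,\cH^1_1).$$
The derivation $\tau$ restricts on $\cO_X$ to $\phi\circ d$ for an endomorphism $\phi$ of $\Omega^1_X$. In coordinates, $\tau$ is $\sum_l\phi(dx_l)\theta_l$ plus multiples of monomials $dx_adx_b\xi_c$. The latter are killed by $\pi^{[n-1]}$, so $\tau\,\pi^{[n-1]}=\tr(\phi)\,\pi^{[n]}$. As $\pi^{[n]}$ is a basis of $\cH^n_n$, we conclude that $\tr\phi=\pm1$.
\end{proof}

\subsection{Loops in projective space}

From now on, $k$ is a field of characteristic $p$. The line bundle $\cO(p)$ on $\PP^n$ is a Frobenius pullback, so it has a flat connection. This connection does not come from the loop space.

\begin{lemma}\label{line}
Let $X=\PP^n$ with $n\geq p$. No $S^1$-equivariant line bundle $M$ on $\cL X$ satisfies $\iota^*M\cong\cO(p)$.
\end{lemma}

\begin{proof}
The Postnikov filtration of $M\ot q^*\cO(-p)$ has graded pieces $\Omega^i_X[i]$. Since $H^j(X,\Omega^i_X)=0$ for $j\neq i$, the section $1$ of $\cO_X$ lifts. So $M\cong q^*\cO(p)$.

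For the same reason, $R\Gamma(\cL X,\cO)$ is an ordinary filtered ring with associated graded $\bigoplus_iH^i(X,\Omega^i_X)$. Let $\zeta$ be the element by which $z$ acts on $q^*\cO(1)$. The circle acts on a transition function $g$ by $dg$. Thus $\zeta-1$ lies in the first step of the filtration, and its symbol is $\pm d\log g=\pm c_1(\cO(1))$. Monodromy respects tensor products, so $z$ acts on $M$ by
$$\zeta^p=1+(\zeta-1)^p.$$
This differs from $1$ because $c_1(\cO(1))^p\neq0$. But $z$ acts as the identity on any equivariant object.
\end{proof}

\subsection{Periodic localization}

To see that this obstruction survives the inversion of $u$, we recall the standard obstruction theory for realizing modules (compare \cite{BKS}).

Let $B$ be a dg algebra whose cohomology $H$ is even, and let $N$ be an even graded $H$-module. Write $\Ext^{s,m}$ for the part of $\Ext^s_H(N,N)$ of internal degree $m$. It vanishes for odd $m$, and we assume that it vanishes for odd $s$. Choose a resolution $P_\bullet\to N$ by even free modules, and put $Z_r=\ker(P_r\to P_{r-1})$. Let $\widetilde P_r$ be the free $B$-module with cohomology $P_r$.

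Start with $Y_0=\widetilde P_0$ and $Y_1=\operatorname{Cone}(\widetilde P_1\to\widetilde P_0)$. At stage $r\geq1$ we have a $B$-module $Y_r$ and an extension
\begin{equation}\label{tower}
0\to N\to H^*(Y_r)\to Z_r[r]\to0,
\end{equation}
with class $o_r\in\Ext^{r+2,-r}$. If $o_r=0$, a splitting gives a map $\widetilde P_{r+1}[r]\to Y_r$, whose cone is $Y_{r+1}$. If the process never stops, the colimit has cohomology $N$.

\begin{lemma}\label{canonical}
Any two such towers which reach stage $r$ have the same class $o_r$.
\end{lemma}

\begin{proof}
A comparison of the resolutions gives a map $Y_1\to Y'_1$. Suppose that for some $s<r$ we have a map $Y_s\to Y'_s$ inducing the identity on $N$ and the comparison map on $Z_s$. With respect to the chosen splittings of \eqref{tower}, it has a component $Z_s[s]\to N$. This component extends to $P_s[s]$ because $\Ext^{s+1,-s}=0$. So we can remove it by subtracting a composite $Y_s\to\widetilde P_s[s]\to Y'_0\to Y'_s$. The corrected map extends to $Y_{s+1}\to Y'_{s+1}$. At stage $r$ we obtain a map of extensions \eqref{tower}, so their classes agree.
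\end{proof}

Thus a module which cannot be realized has a well defined first nonzero obstruction. This class is preserved by any autoequivalence of $B\module$ which preserves $B$ and $N$. The towers also commute with flat base change.

\begin{proof}[Proof of Theorem~\ref{periodic}]
Let $X=\PP^p$ and $V=\bigoplus_{a=0}^p\cO(-a)$. The bundle $V$ generates $\Perf(X)$, so by \eqref{morita} we have
$$\Coh(\cL X)^{S^1}\simeq B\perf,\qquad B=\End(\cE_X\ot V)^{op}.$$
The symmetric powers of the Euler sequence show that $\Sym^m(T_X)\ot\cO(a)$ has no higher cohomology for $a\geq-p$. By Theorem~\ref{local}, we therefore have $H=H^*(B)=\Gamma(X,V^\vee\ot\cR_X\ot V)$. Moreover, $\cR_X\ot V$ gives a derived equivalence between graded quasicoherent $\cR_X$-modules and graded $H$-modules. Under it, $\cO(p)[u]$ corresponds to the module $N=\Gamma(X,V^\vee(p))[u]$, which has a finite resolution by finitely generated projectives.

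The Spencer resolution gives $\Ext^{s,-2m}=\mathbb H^s(X,\Omega_X^{\geq m})$. These groups vanish for odd $s$. They inject into their localization, which is the algebra
\begin{equation}\label{ext}
H^*_{dR}(X)[u,u^{-1}]=k[u,u^{-1},h]/(h^{p+1}),\qquad h\in\Ext^{2,0}.
\end{equation}

\emph{Step 1: $N$ cannot be realized.} A $B$-module with cohomology $N$ would be perfect. By the Tor spectral sequence, it would correspond to an object $M\in\Coh(\cL X)^{S^1}$ with $H^*F(M)=\cO(p)[u]$. Locally, $F(M)/u$ is then a $\Sym(T[-2])$-module whose only cohomology is free of rank one over $\cO$, in degree zero. Such a module is the augmentation module, since the obstructions to mapping in the Koszul resolution lie in positive degrees. By Proposition~\ref{duality}, the sheaf underlying $M$ is locally $\cO_{\cL X}$, and $\iota^*M\cong F(M)/u\cong\cO(p)$. This contradicts Lemma~\ref{line}.

So $N$ has a first nonzero obstruction $o$. By \eqref{ext}, it is a nonzero multiple of $h^{j+1}u^{-j}$ for some $j$ with $1\leq j\leq p-1$.

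\emph{Step 2: $j=p-1$.} Let $\ell$ be prime to $p$. Pullback along the $\ell$-fold cover $[\ell]:S^1\to S^1$ is a symmetric monoidal autoequivalence of $\Mod_k^{S^1}$. The cover also gives an equivariant algebra map $HH(A)\to[\ell]^*HH(A)$. This map multiplies $\Omega^i_A$ by $\ell^i$, so it is an equivalence. Together these define an autoequivalence $\psi$ of $\Coh(\cL X)^{S^1}$ which is local on $X$. It fixes the functor $\iota_*$ and the map $\iota_*\omega[p]\to\cO_{\cL X}$, and it takes $u$ to $\ell u$.

Thus $\psi$ acts on $H^*F(\cO_{\cL X})=\cO_X[u]$ by $\ell^m$ in degree $2m$. As in the proof of Theorem~\ref{local}(2), it must act on $\cR_X$, and hence on $H$, by the same rule. So it preserves $N$ and multiplies $\Ext^{*,-2j}$ by $\ell^{-j}$. Since it fixes $o$, we have $\ell^j=1$ in $k$ for all $\ell$ prime to $p$. Therefore $j=p-1$, and
$$o=c\,h^pu^{1-p},\qquad c\in k^\times.$$

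\emph{Step 3: there is no rescaling.} Put $B'=B[u^{-1}]$ and $N'=N[u^{-1}]$. Suppose that $B'\perf\simeq\cC\ot_kk[t,t^{-1}]$. Then $t$ defines a central unit of degree $2$ in $H^*(B')$, so $tu^{-1}$ is a central unit of $\Gamma(X,V^\vee\ot\cD_X\ot V)$. It is diagonal because it is central. Its entries have order zero because their symbols lie in a domain, so they are constants. They are equal because $tu^{-1}$ commutes with $\End(V)$. Hence $t$ is a scalar multiple of $u$.

Extend scalars to $k[\epsilon]=k[\epsilon]/(\epsilon^2)$. The substitution $t\mapsto(1+\epsilon)t$ defines a $k[\epsilon]$-linear autoequivalence $\sigma$ of $B'[\epsilon]\perf$ which is the identity modulo $\epsilon$. The image of the free module is a deformation of $B'$, and is trivial because $H^1(B')=0$. So $\sigma$ acts on $H^*(B')[\epsilon]$, with $\sigma(u)=(1+\epsilon)u$. The twist of $N'[\epsilon]$ by this automorphism is a deformation of $N'$, and is trivial because $\Ext^{1,0}=0$.

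It follows that $\sigma$ acts on the scalar extension of \eqref{ext} by a bigraded algebra automorphism which is the identity modulo $\epsilon$. It fixes $o$ by Lemma~\ref{canonical}. But $\sigma(h)=(1+a\epsilon)h$ for some $a\in k$, so $\sigma(h^p)=h^p$ and
$$\sigma(o)=(1+\epsilon)^{1-p}\,o=(1+\epsilon)\,o\neq o.$$
This contradiction proves the first assertion. The second follows from the first and Theorem~\ref{global}(2).
\end{proof}

\end{document}
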